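\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}

\begin{document}

\title[The Atlas model and an obstacle problem]
{A short proof of the hydrodynamic limit\\ of the Atlas model}
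\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider infinitely many Brownian particles on the line, each of mass $1/n$, the lowest of which has drift $n$. Atar and Budhiraja proved that, for general initial profiles, the system converges as $n\to\iy$ to the unique solution of a free boundary problem involving measures. We give a short proof of this theorem. Integrated twice in space, the mass distribution solves a parabolic obstacle problem up to an error that vanishes with $1/n$. Uniqueness follows by stopping a Brownian motion, and one estimate of the error replaces the tightness arguments. The same tools show that the free boundary is continuous for every initial profile considered, and that the lowest particle converges to it locally uniformly as soon as it does so at time zero. No lower bound on the initial profile and no domination of the initial gaps are needed.
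\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Atlas model and the obstacle problem}

In the infinite Atlas model, countably many particles move as independent Brownian motions (BMs), except that the lowest one is pushed to the right. We study it on the scale where both the push and the particle density are of order $n$:
\begin{equation}\label{sde}
dX^n_i(t)=n\one_{\{X^n_i(t)=Y^n_0(t)\}}dt+dW_i(t),\qquad
Y^n_0(t)=\min_jX^n_j(t),\qquad i\ge0.
\end{equation}
The $W_i$ are independent standard BMs with respect to a filtration to which $X^n$ is adapted. The initial positions $x^n_i=X^n_i(0)$ may be random, and $0\le x^n_0\le x^n_1\le\cdots$. If a.s.\ $\sum_ie^{-\alpha(x^n_i)^2}<\iy$ for all $\alpha>0$, then \eqref{sde} has a weak solution, unique in law, in which the minimum is attained at all times \cite{IKS,Sar}. This is the only fact about the model that we take from the literature. We place all the systems on one probability space and study
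\[
\mu^n_t=\frac1n\sum_{i\ge0}\del_{X^n_i(t)},\qquad
\beta^n(dx,dt)=\del_{Y^n_0(t)}(dx)dt.
\]

For homogeneous Poisson initial data, Cabezas, Dembo, Sarantsev and Sidoravicius \cite{CDSS} identified the limit of $\mu^n$ through a Stefan problem with a monotone boundary. Atar and Budhiraja \cite{AB} treated general data, for which monotonicity is lost, by describing the boundary with a measure as in \cite{Ata}. They prove tightness of $\mu^n$ and $\beta^n$, identify the limit points, and obtain uniqueness by trapping every solution between two schemes that alternate heat flow with removal of mass. Jettkant \cite{Jet} studied the model with finitely many particles through reflected McKean--Vlasov equations. There uniqueness among continuous boundaries has a short proof. Uniqueness among measure-valued boundaries is obtained by approximation, using continuous boundaries constructed by a fixed point argument for regular data.

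Our aim is to give a short, self-contained proof of the main theorems of \cite{AB}. We work throughout with
\begin{equation}\label{Vn}
V^n(x,t)=\int_{-\iy}^x\mu^n_t(-\iy,y]\,dy=\frac1n\sum_{i\ge0}(x-X^n_i(t))_+.
\end{equation}
This function is positive exactly when $x>Y^n_0(t)$. In that case the drift lowers it at rate one, wherever the lowest particle may be. One therefore expects the limit to solve the obstacle problem
\begin{equation}\label{obs}
\pl_tV-\tfrac12\pl_{xx}V=-\one_{\{V>0\}},\qquad V\ge0,
\end{equation}
in which the boundary does not appear. We show that the integral of any solution in the sense of \cite{AB} is the value function of the optimal stopping problem associated with \eqref{obs}. This takes one application of the strong Markov property, and gives uniqueness without an approximation scheme or any regularity of the boundary. Convexity and positivity of $V^n$ then give the convergence of $\mu^n$ and $\beta^n$, one realization at a time.

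Most of the ingredients are classical. The reduction of Stefan problems to obstacle problems by integration goes back to Duvaut \cite{Duv}, following Baiocchi. Equation \eqref{obs} is the oxygen consumption problem of Crank and Gupta \cite{CG}. See \cite{FP} for its relation to Stefan problems without sign conditions, \cite{vM} for the link with optimal stopping, and \cite{Mun} for a recent use of an obstacle problem in the supercooled case. Lemma \ref{lem:nondeg} is a probabilistic form of Caffarelli's nondegeneracy argument \cite{Caf}. Testing the Atlas dynamics against integrated heat kernels is a device of \cite{DT,TT}. An integrated equation and stopped Feynman--Kac formulas are used in \cite{BBP} for branching with selection, and call functions similar to \eqref{Vn} are used in \cite{GY} to prove uniqueness for another reflecting boundary problem. The function $V$ also appears in \cite{AB}, where it defines the order used to compare the two schemes. Our contribution is to apply the obstacle problem directly to the measure formulation and to the particle system.

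\subsection{Notation}

Write $\R_+=[0,\iy)$ and $F^\mu(x)=\mu(-\iy,x]$. Let $\calM_*$ be the set of Borel measures on $\R$ with $F^\mu$ finite, with the metric
\[
d_*=\sum_{r\in\N}2^{-r}(1\wedge d_{*,r}),\qquad
d_{*,r}(\mu,\nu)=\sup_f\Big|\int f\,d\mu-\int f\,d\nu\Big|.
\]
The supremum is over $f$ supported in $(-\iy,r]$ with $\|f\|_\iy+\|f\|_{\rm Lip}\le1$. When $F^\mu$ and $F^\nu$ are integrable near $-\iy$, integration by parts gives
\begin{equation}\label{dL1}
d_{*,r}(\mu,\nu)\le\int_{-\iy}^r|F^\mu-F^\nu|\,dx.
\end{equation}
Spaces of continuous paths carry the topology of locally uniform convergence. Let $\calM^{(1)}$ be the set of measures $\beta(dx,dt)=\beta_t(dx)dt$ on $\R\times\R_+$, where $\beta_t$ is a probability kernel. Convergence in $\calM^{(1)}$ means weak convergence on each strip $\R\times[0,T]$.

Let $\calV_0$ consist of the unbounded, nondecreasing, right-continuous functions on $\R$ that vanish on $(-\iy,0)$ and grow at most polynomially. Let $\calC$ consist of the continuous $v:\R\times(0,\iy)\to\R_+$ with the following two properties. Each $v(\cdot,t)$ is nondecreasing, with limits $0$ at $-\iy$ and $\iy$ at $+\iy$. For each $T$ there is $c$ such that $v(x,t)\le c(1+x_+^c)$ for $t\le T$. Let $\calC_\#$ be the subclass in which each $v(\cdot,t)$ is integrable on $(-\iy,0)$. In \cite{AB} these classes are called $\calV^{\rm pol}_0$, $C^{\rm pol}_{\rm loc}$ and $C^{\rm pol}_{\#,{\rm loc}}$.

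We write $\|f\|_Q=\sup_Q|f|$. The letter $B$ denotes an auxiliary standard BM, and $\bP$, $\bE$ refer to $B$ alone. The heat semigroup is $S_tf(x)=\bE f(x+B_t)$, and $Sf$ is the function $(x,t)\mapsto S_tf(x)$.

\subsection{The free boundary problem}

The following notions of solution are those of \cite{AB}. Both use the weak form of $\pl_tv-\frac12\pl_{xx}v=-\beta$, $v(\cdot,0)=v_0$, namely
\begin{equation}\label{weak}
-\iint(\pl_t\ph+\tfrac12\pl_{xx}\ph)\,v\,dx\,dt
=\int\ph(x,0)v_0(x)\,dx-\int\ph\,d\beta,
\qquad\ph\in C^\iy_c(\R\times\R_+).
\end{equation}

\begin{definition}
Fix $v_0\in\calV_0$.

(a) A pair $(v,\beta)\in\calC\times\calM^{(1)}$ solves {\rm(MFBP)} if it satisfies \eqref{weak} and $\int v\,d\beta=0$.

(b) A pair $(v,\sig)\in\calC\times C((0,\iy),\R)$ is a weak solution of {\rm(FBP)} if \eqref{weak} holds with $\beta=\del_{\sig_t}(dx)dt$, and $v(x,t)=0$ for $x\le\sig_t$.
\end{definition}

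Part (b) encodes the heat equation on $\{x>\sig_t\}$, with $v=0$ and $\pl_xv=2$ on the boundary. A pair as in (b) gives a pair as in (a).

\subsection{Main results}

\begin{assumption}\label{ass}
(a) $\mu^n_0\to\mu_0$ in probability in $\calM_*$, where $\mu_0$ is deterministic and $v_0:=F^{\mu_0}\in\calV_0$.

(b) $\sup_n\E\int e^{-y}\mu^n_0(dy)<\iy$.
\end{assumption}

Part (b) implies the summability condition under which \eqref{sde} is well posed. The first theorem contains \cite[Theorem 1.8]{AB}.

\begin{theorem}\label{th1}
(a) For each $v_0\in\calV_0$, {\rm(MFBP)} has exactly one solution $(v,\beta)$, and $v\in\calC_\#$.

(b) Under Assumption \ref{ass}, define $\mu_t$ for $t>0$ by $F^{\mu_t}=v(\cdot,t)$. Then $\mu\in C(\R_+,\calM_*)$, and $(\mu^n,\beta^n)$ converges in probability to $(\mu,\beta)$ in $C(\R_+,\calM_*)\times\calM^{(1)}$.
\end{theorem}

Put $v(\cdot,0)=v_0$ and $\sig_t=\inf\{x:v(x,t)>0\}$ for $t\ge0$. The second theorem contains \cite[Theorem 1.9]{AB}.

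\begin{theorem}\label{th2}
Let $v_0\in\calV_0$ be arbitrary.

(a) $\sig\in C(\R_+,\R)$ and $\beta=\del_{\sig_t}(dx)dt$.

(b) $(v,\sig)$ is the only weak solution of {\rm(FBP)}.

(c) Let Assumption \ref{ass} hold, and let $x^n_0\to\sig_0$ in probability, which is automatic if $\sig_0=0$. Then $Y^n_0\to\sig$ in probability in $C(\R_+,\R)$.
\end{theorem}

\subsection{About the assumptions}

In place of Assumption \ref{ass}(b), \cite{AB} requires
$\PP(\mu^n_0[j,j+1]>(1+j^m)y)\le Ce^{-cy}$ for all $n$, all integers $j\ge0$ and all $y>0$. Integrating in $y$ gives $\E\mu^n_0[j,j+1]\le(C/c)(1+j^m)$, so our assumption is weaker.

The counterpart of Theorem \ref{th2} in \cite{AB} assumes that $v_0(x)\ge\lambda_0x$ on $\R_+$ for some $\lambda_0>0$, which forces $\sig_0=0$. For part (c) it also assumes that the initial gaps are dominated by independent exponential variables with mean of order $1/n$. We use neither hypothesis. The condition on $x^n_0$ in part (c) is necessary, since $x^n_0=Y^n_0(0)$.

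\subsection{Organization of the paper}

Section \ref{sec2} derives the equation for $V^n$ and bounds its error term. Section \ref{sec3} passes to the limit. Section \ref{sec4} proves uniqueness. Section \ref{sec5} deduces Theorem \ref{th1} and then treats the free boundary.

\section{The error estimate}\label{sec2}

Let $p_t$ be the density of $B_t$, and let $\Phi_t(x)=\bP(x+B_t\ge0)$ and $\Psi_t(x)=\bE(x+B_t)_+$. Then $\Psi_t'=\Phi_t$ and $\Phi_t'=p_t$ for $t>0$, and
\begin{equation}\label{exp}
\Phi_t(x)\vee\Psi_t(x)\le\bE e^{\lambda(x+B_t)}=e^{\lambda x+\lambda^2t/2},\qquad\lambda\ge1.
\end{equation}
For $\beta\in\calM^{(1)}$ set
\[
K\beta(x,t)=\int_{\{s<t\}}p_{t-s}(x-y)\beta(dy,ds),\qquad
G\beta(x,t)=\int_{\{s<t\}}\Phi_{t-s}(x-y)\beta(dy,ds).
\]
Thus $G\beta(x,t)=\int_{-\iy}^xK\beta(y,t)dy$, and
\begin{equation}\label{KG}
0\le K\beta\le\sqrt t,\qquad0\le G\beta\le t,\qquad
|G\beta(x,t+h)-G\beta(x,t)|\le h+\sqrt{th}.
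\end{equation}
The first bound follows from $p_t\le(2\pi t)^{-1/2}$. The last holds because $G\beta(\cdot,t+h)$ is within $h$ of $S_h[G\beta(\cdot,t)]$, and $G\beta(\cdot,t)$ is $\sqrt t$-Lipschitz.

Write $V^n_0=V^n(\cdot,0)$ and $V_0(x)=\int_{-\iy}^xv_0$. We have $S_tV_0(x)=\int\Psi_t(x-y)\mu_0(dy)$, and likewise for $V^n_0$. By \eqref{exp} these functions are finite and continuous on $\R\times\R_+$. Together with Jensen's inequality, \eqref{exp} also gives
\begin{equation}\label{SV}
V_0(x)\le S_tV_0(x)\le Ce^{x+t/2}.
\end{equation}
Define the errors $M^n$ and $R^n$ by
\begin{equation}\label{mild}
V^n=SV^n_0-G\beta^n+M^n=SV_0-G\beta^n+R^n.
\end{equation}

\begin{lemma}\label{lem:err}
Let Assumption \ref{ass} hold and let $Q=[-r,r]\times[0,T]$. Then $V^n$ and $\mu^n$ are a.s.\ continuous, $\E\|M^n\|_Q\le Cn^{-1/8}$, and $\|R^n\|_Q\to0$ in probability.
\end{lemma}

\begin{proof}
Constants may depend on $Q$ but not on $n$. Write $X^n_i=x^n_i+W_i+L_i$, where $L_i$ is the nondecreasing drift term. For $i\ne j$, the semimartingale $X^n_i-X^n_j$ has quadratic variation $2t$, so by the occupation times formula it spends no time at $0$. Hence the lowest particle is unique at a.e.\ time, and $\sum_iL_i(t)=nt$.

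Let $[W_i]$ be the $\frac13$-H\"older constant of $W_i$ on $[0,T]$, which has moments of all orders, and put
\[
H_i=(1+[W_i])\one_{\{x^n_i+\min_{[0,T]}W_i\le r\}}.
\]
The indicator is at most $\exp(r-x^n_i-\min_{[0,T]}W_i)$, and $W_i$ is independent of $x^n_i$. Therefore
\begin{equation}\label{H}
\E\sum_iH_i^p\le C_p\,\E\sum_ie^{-x^n_i}\le C'_p\,n,\qquad p\ge1.
\end{equation}
A particle with $H_i=0$ stays to the right of $r$ during $[0,T]$. So only finitely many particles visit $(-\iy,r]$ by time $T$, which gives the continuity.

\smallskip
\emph{The error at one point.} Fix $(x,t)\in Q$. Apply It\^o's formula to $\Psi_{t-s}(x-X^n_i(s))$ for $s<t$, and let $s\uparrow t$:
\[
(x-X^n_i(t))_+=\Psi_t(x-x^n_i)-\int_0^t\Phi_{t-s}(x-X^n_i(s))\,(dL_i(s)+dW_i(s)).
\]
Sum over $i$ and divide by $n$. The $dL_i$ terms add up to $G\beta^n(x,t)$, so $-nM^n(x,t)$ is the sum of the stochastic integrals. These are orthogonal. Using $\Phi^2\le\Phi$, $X^n_i\ge x^n_i+W_i$ and \eqref{exp}, we get
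\begin{equation}\label{var}
\E M^n(x,t)^2\le\frac1{n^2}\sum_i\int_0^t\E e^{x-x^n_i-W_i(s)+(t-s)/2}ds\le\frac Cn.
\end{equation}

\emph{The error on $Q$.} If $z,z'\in Q$ and $|z-z'|\le h\le1$, then \eqref{Vn} and $\sum_iL_i(t)=nt$ give
\[
|V^n(z)-V^n(z')|\le h^{1/3}\Big(1+\frac1n\sum_iH_i\Big).
\]
The same bound holds for $n^{-1}\sum_i(x-x^n_i-W_i(t))_+$, whose conditional expectation given the initial positions is $S_tV^n_0(x)$. By \eqref{KG} and \eqref{H}, the modulus of continuity of $M^n$ on $Q$ at scale $h$ thus has mean at most $Ch^{1/3}$. Apply \eqref{var} at each point of an $h$-net of $Q$ with at most $Ch^{-2}$ points. This yields
\[
\E\|M^n\|_Q\le Ch^{1/3}+Ch^{-1}n^{-1/2},
\]
and we take $h=n^{-3/8}$.

\smallskip
\emph{The initial data.} We have $(R^n-M^n)(x,t)=\int\Psi_t(x-y_+)(\mu^n_0-\mu_0)(dy)$. For $k\in\N$, split the integrand with the cutoff $1\wedge(k+1-y)_+$. One part is bounded and Lipschitz, uniformly over $Q$. The other is estimated by \eqref{exp} with $\lambda=2$. Hence
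\[
\|R^n-M^n\|_Q\le Cd_{*,k+1}(\mu^n_0,\mu_0)+Ce^{-k}\int e^{-y}(\mu^n_0+\mu_0)(dy).
\]
Let $n\to\iy$ and then $k\to\iy$, using Assumption \ref{ass}.
\end{proof}

\section{Particle system asymptotics}\label{sec3}

Given Lemma \ref{lem:err}, the passage to the limit is deterministic.

\begin{lemma}\label{lem:lim}
Let Assumption \ref{ass} hold. Fix a realization for which all $V^n$ and $\mu^n$ are continuous, and a subsequence along which $R^n\to0$ locally uniformly. Then there is a solution $(v,\beta)$ of {\rm(MFBP)} with $v\in\calC_\#$ such that, along a further subsequence,
\[
(\mu^n,\beta^n)\to(\mu,\beta)\ \text{ in }C(\R_+,\calM_*)\times\calM^{(1)},
\qquad V^n\to V\ \text{ locally uniformly on }\R\times\R_+.
\]
Here $F^{\mu_t}=v(\cdot,t)$ and $V(x,t)=\int_{-\iy}^xv(y,t)dy$ for $t\ge0$.
\end{lemma}

We need Duhamel's formula for the linear equation \eqref{weak}. It is standard and is also used in \cite{AB}; we include a proof.

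\begin{lemma}\label{lem:duh}
Let $v_0\in\calV_0$ and $\beta\in\calM^{(1)}$. Then $\bar v=Sv_0-K\beta$ is continuous on $\R\times(0,\iy)$ and satisfies \eqref{weak}. Every $v\in\calC$ that satisfies \eqref{weak} equals $\bar v$.
\end{lemma}

\begin{proof}
Replacing $p_{t-s}$ by $p_{(t-s)\vee\eps}$ changes $K\beta$ by at most $\sqrt\eps$. The resulting function and $Sv_0$ are continuous for $t>0$ by dominated convergence. Hence so is $\bar v$.

For $\psi\in C^\iy_c(\R\times\R_+)$ let $\ph_\psi(\cdot,s)=\int_0^\iy S_u[\psi(\cdot,s+u)]du$. By Fubini's theorem,
\[
\iint\psi\bar v\,dx\,dt=\int\ph_\psi(x,0)v_0(x)dx-\int\ph_\psi\,d\beta.
\]
If $\psi=-(\pl_t+\frac12\pl_{xx})\ph$ for a test function $\ph$, then $\ph_\psi=\ph$. So $\bar v$ satisfies \eqref{weak}. For general $\psi$ we have $-(\pl_t+\frac12\pl_{xx})\ph_\psi=\psi$. Moreover $\ph_\psi$ vanishes for large times, and it and its derivatives have Gaussian decay in space, uniformly in time. Since $v\in\calC$ has polynomial growth, a spatial cutoff extends \eqref{weak} to $\ph_\psi$. Thus $\iint\psi v=\iint\psi\bar v$ for all $\psi$.
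\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lim}]
\emph{Convergence of $\beta^n$ and $V^n$.}
By compactness of $[-\iy,\iy]$, a subsequence of $\beta^n$ converges weakly on each $[-\iy,\iy]\times[0,T]$ to a measure $\beta$ whose time marginal is Lebesgue measure. The integrand defining $G\beta(x,t)$ extends to $y=\pm\iy$, and is bounded and continuous off the null set $\{s=t\}$. So $G\beta^n\to G\beta$ pointwise, and by \eqref{KG} locally uniformly. By \eqref{mild},
\[
V^n\to V:=SV_0-G\beta\qquad\text{locally uniformly.}
\]
In particular $V$ is continuous and nonnegative, and it is convex and nondecreasing in $x$.

No mass escapes to $-\iy$, because $V\ge0$ gives
\[
\beta(\{-\iy\}\times[0,t))\le G\beta(x,t)\le S_tV_0(x)\to0\qquad\text{as }x\to-\iy.
\]
No mass escapes to $+\iy$ either. Indeed, $V(r,t)\ge V_0(r)-t\ge1$ on $[0,T]$ if $r$ is large, and then $Y^n_0<r$ on $[0,T]$ for large $n$. Hence $\beta^n\to\beta$ in $\calM^{(1)}$.

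\smallskip
\emph{The limit is a solution.} Let $v=Sv_0-K\beta$, so that $V(x,t)=\int_{-\iy}^xv(y,t)dy$. By Lemma \ref{lem:duh}, $v$ is continuous for $t>0$ and satisfies \eqref{weak}. Being $\pl_xV$, it is nonnegative and nondecreasing in $x$. The bounds $\frac12v_0-\sqrt t\le v(\cdot,t)\le S_tv_0$ now show that $v\in\calC_\#$. Each point of $\{V>0\}$ has an open neighborhood on which $V^n>0$ for all large $n$. This neighborhood is null for $\beta^n$, and hence for $\beta$. For $t>0$ the sets $\{V>0\}$ and $\{v>0\}$ agree, so $\int v\,d\beta=0$.

\smallskip
\emph{Convergence of $\mu^n$.} Let $t_n\to t\ge0$. The convex functions $V^n(\cdot,t_n)$ converge pointwise to $V(\cdot,t)$, so their derivatives $F^{\mu^n_{t_n}}$ converge a.e.\ to $F^{\mu_t}$. The integrals of these derivatives over $(-\iy,r]$ are $V^n(r,t_n)$, and converge to $V(r,t)$. Scheff\'e's lemma and \eqref{dL1} give $\mu^n_{t_n}\to\mu_t$. The same argument applied to $V(\cdot,t_n)$ gives $\mu_{t_n}\to\mu_t$. Thus $\mu$ is continuous and $\mu^n\to\mu$ locally uniformly.
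\end{proof}

\section{PDE uniqueness}\label{sec4}

We prove uniqueness by giving a formula for the solution.

\begin{theorem}\label{th:uniq}
If $(v,\beta)$ solves {\rm(MFBP)} with initial condition $v_0\in\calV_0$, then
\begin{equation}\label{os}
\int_{-\iy}^xv(y,t)dy=\max_{\tau\le t}\bE\big[V_0(x+B_t)\one_{\{\tau=t\}}-\tau\big],
\end{equation}
where $\tau$ ranges over stopping times of $B$. In particular, there is at most one solution.
\end{theorem}

Call a triple $(U,\gamma,M)$ \emph{admissible} if $\gamma\in\calM^{(1)}$, the real functions $U$ and $M$ are continuous on $\R\times\R_+$, $U$ is nonnegative and nondecreasing in $x$, and
\[
U=SU_0-G\gamma+M,\qquad\gamma(\{U>0\})=0,\qquad\text{where }U_0=U(\cdot,0).
\]
Uniqueness needs only the case $M=0$. We allow an error so that the next lemma also covers the admissible triple $(V^n,\beta^n,M^n)$, which is used for Theorem \ref{th2}(c).

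\begin{lemma}\label{lem:stop}
Let $(U,\gamma,M)$ be admissible, $z=(x,t)$ and $Z_s=(x+B_s,t-s)$. Let $\tau\le t$ be a stopping time such that $|M(Z_s)|\le\eps$ for $s\le\tau$. Then
\begin{equation}\label{low}
U(z)\ge\bE[U(Z_\tau)-\tau]-2\eps.
\end{equation}
If in addition $U(Z_s)>0$ for all $s<\tau$, then
\begin{equation}\label{up}
U(z)\le\bE[U(Z_\tau)-\tau]+2\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $b(y,u)=\gamma_u(-\iy,y]\in[0,1]$. For a.e.\ $u$, the probability measure $\gamma_u$ is carried by the zero set of the nondecreasing function $U(\cdot,u)$. For such $u$ we have $b(y,u)=1$ whenever $U(y,u)>0$. By Fubini's theorem $G\gamma(z)=\bE\int_0^tb(Z_s)ds$, so
\[
(U-M)(z)=\bE\Big[U_0(x+B_t)-\int_0^tb(Z_s)ds\Big].
\]
This holds for every starting point, and the strong Markov property gives
\[
(U-M)(z)=\bE\Big[(U-M)(Z_\tau)-\int_0^\tau b(Z_s)ds\Big].
\]
The last integral is at most $\tau$, and it equals $\tau$ under the additional hypothesis.
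\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
By Lemma \ref{lem:duh}, $v=Sv_0-K\beta$. Hence the left side of \eqref{os} is $V=SV_0-G\beta$, which is continuous up to $t=0$. Since $v>0$ wherever $V>0$, the triple $(V,\beta,0)$ is admissible. For every $\tau\le t$, \eqref{low} and $V\ge0$ give
\[
V(z)\ge\bE[V(Z_\tau)-\tau]\ge\bE\big[V_0(x+B_t)\one_{\{\tau=t\}}-\tau\big].
\]
Take $\tau=t\wedge\inf\{s\in[0,t]:V(Z_s)=0\}$. The first inequality is then an equality by \eqref{up}, and the second because $V(Z_\tau)=0$ on $\{\tau<t\}$. This proves \eqref{os}. Thus $v_0$ determines $v$, and $v$ determines $\beta$ through \eqref{weak}.
\end{proof}

\section{Proof of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
Let Assumption \ref{ass} hold. By Lemma \ref{lem:err}, every subsequence has a further subsequence along which $R^n\to0$ locally uniformly, a.s. Lemma \ref{lem:lim} then provides a solution with $v\in\calC_\#$, and by Theorem \ref{th:uniq} there is no other. So the limit in Lemma \ref{lem:lim} is always the same, and the convergence holds a.s.\ along the whole of this further subsequence. This proves (b). It also shows that
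\begin{equation}\label{VnV}
V^n\to V\quad\text{locally uniformly, in probability.}
\end{equation}

To finish (a), we check that every $v_0\in\calV_0$ arises under Assumption \ref{ass}. Take $x^n_i=\inf\{x:v_0(x)\ge(i+1)/n\}$. Then $F^{\mu^n_0}=\lfloor nv_0\rfloor/n$. Hence $d_{*,r}(\mu^n_0,\mu_0)\le r/n$ by \eqref{dL1}, and $\int e^{-y}\mu^n_0(dy)\le\int_0^\iy e^{-y}v_0(y)dy<\iy$.
\end{proof}

We turn to Theorem \ref{th2}. The next lemma says that a solution which is small on a rectangle vanishes, up to the error term, at the midpoint of its top side.

\begin{lemma}\label{lem:nondeg}
Let $(U,\gamma,M)$ be admissible and $D=[x-\rho,x+\rho]\times[s,t]$, where $\rho>0$ and $0\le s\le t$. Suppose that $U\le\rho^2/2$ on $D$ and $U(\cdot,s)\le(t-s)/2$ on $[x-\rho,x+\rho]$. Then $U(x,t)\le2\|M\|_D$.
\end{lemma}

\begin{proof}
Start $Z$ at $(x,t)$. Let $\tau$ be the first time $u$ at which $U(Z_u)=0$, or $|B_u|=\rho$, or $u=t-s$. In each case $U(Z_\tau)\le(B_\tau^2+\tau)/2$. Since $\bE B_\tau^2=\bE\tau$, the claim follows from \eqref{up}.
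\end{proof}

\begin{lemma}\label{lem:cont}
For every $v_0\in\calV_0$, the path $\sig$ is finite and continuous on $\R_+$.
\end{lemma}

\begin{proof}
We have $V(x,t)>0$ if and only if $x>\sig_t$. As $V$ is continuous, $\sig$ is upper semicontinuous. Fix $T$. Since $V\ge V_0-t$, there is $r$ with $\sig\le r$ on $[0,T]$. By $0\le V\le SV_0$ and \eqref{SV}, $V$ is uniformly continuous on $(-\iy,r]\times[0,T]$. Given $\rho>0$, choose $h>0$ such that, on this set, $V$ changes by at most $\rho^2/2$ over time steps of length at most $h$. When $\sig_s$ is finite, Lemma \ref{lem:nondeg} applies to $(V,\beta,0)$ on $[\sig_s-2\rho,\sig_s]\times[s,t]$ and gives
\begin{equation}\label{oneside}
\sig_t\ge\sig_s-\rho,\qquad0\le s\le t\le(s+h)\wedge T.
\end{equation}
Starting from $\sig_0\ge0$, we see that $\sig$ is finite. With upper semicontinuity, \eqref{oneside} also gives right continuity.

Suppose that left continuity fails at some $t\in(0,T]$. Then there are $\rho>0$ and $s_k\uparrow t$ with $\sig_{s_k}<\sig_t-2\rho$. Take $h<t$ as in \eqref{oneside}. For $s\in[t-h,t)$ and $k$ large, $\sig_s\le\sig_{s_k}+\rho<\sig_t-\rho$. Thus $v>0$ on $D=[\sig_t-\rho,\sig_t+\rho]\times[t-h,t)$, and so $\beta(D)=0$. By \eqref{weak}, $v$ solves the heat equation in the interior of $D$, weakly and hence classically. Let $a>0$ be the minimum of $v$ on the bottom side of $D$. By the maximum principle,
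\[
v(y,s)\ge a\exp\Big(-\frac{\pi^2(s-t+h)}{8\rho^2}\Big)\cos\frac{\pi(y-\sig_t)}{2\rho},\qquad(y,s)\in D.
\]
Letting $s\uparrow t$ gives $v(\sig_t,t)>0$. This is impossible, since $v(\cdot,t)$ is continuous and vanishes to the left of $\sig_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(a) By Lemma \ref{lem:cont}, the set $\{x<\sig_t,\,t>0\}$ is open. Since $v$ vanishes there, \eqref{weak} shows that it is $\beta$-null. The set $\{x>\sig_t\}$ is $\beta$-null because $\int v\,d\beta=0$. Hence $\beta_t=\del_{\sig_t}$ for a.e.\ $t$.

\smallskip
(b) By (a), $(v,\sig)$ is a weak solution. Any weak solution $(v',\sig')$ gives a solution of (MFBP). So $v'=v$ and $\sig'=\sig$ a.e., and by continuity $\sig'=\sig$ on $(0,\iy)$.

\smallskip
(c) If $\sig_0=0$, then $V^n_0(\del)\to V_0(\del)>0$ in probability for each $\del>0$. As $x^n_0\ge0$, this gives $x^n_0\to0$ in probability, as claimed.

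Fix $T>0$ and $\del\in(0,1)$. Choose $\eta\in(0,\del^2]$ such that $|\sig_t-\sig_s|\le\del$ for $s,t\in[0,T]$ with $|t-s|\le\eta$. Take $Q$ and $H_i$ as in Lemma \ref{lem:err} and its proof, with $r=7+\max_{[0,T]}|\sig|$. Set
\[
\eps_n=\|M^n\|_Q,\qquad h_n=n^{-1/9},\qquad a=\min_{t\le T}V(\sig_t+\del,t)>0.
\]
With probability tending to one,
\begin{equation}\label{good}
\|V^n-V\|_Q<a\wedge\frac\eta2,\qquad x^n_0\ge\sig_0-\del,\qquad
\eps_n<\frac{h_n}8,\qquad h_n^{1/3}\max_iH_i\le\del.
\end{equation}
These follow, in order, from \eqref{VnV}, the hypothesis, Lemma \ref{lem:err}, and Markov's inequality with $p=28$ in \eqref{H}. Let $n$ be so large that $h_n\le\eta$ and $\bP(\max_{[0,h_n]}|B|<\del)\ge\frac12$. It suffices to show that \eqref{good} implies
\[
\sig_t-7\del\le Y^n_0(t)<\sig_t+\del,\qquad t\le T.
\]
The upper bound holds because $V^n(\sig_t+\del,t)>0$.

For the lower bound, we first show that $V^n$ is very small to the left of $\sig$. On the rectangle $[\sig_t-4\del,\sig_t-2\del]\times[(t-\eta)_+,t]$ we have $V=0$, so $V^n\le\eta/2\le\del^2/2$. If $t<\eta$, then $V^n$ vanishes on the bottom side, because $\sig_t-2\del\le\sig_0-\del\le x^n_0$. So Lemma \ref{lem:nondeg} applies to $(V^n,\beta^n,M^n)$ for every $t\le T$, and gives
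\begin{equation}\label{small}
V^n(\sig_t-3\del,t)\le2\eps_n,\qquad t\le T.
\end{equation}

Now suppose that $X^n_i(t)<\sig_t-7\del$ for some $i$ and some $t\le T$. This particle visits $(-\iy,r]$, so $H_i\ge[W_i]$. Since its drift is nonnegative,
\[
Y^n_0(s)\le X^n_i(s)\le X^n_i(t)+H_ih_n^{1/3}<\sig_t-6\del,\qquad(t-h_n)_+\le s\le t.
\]
It follows that $t>h_n$, as otherwise $s=0$ would give $x^n_0<\sig_0-5\del$. By the last display, \eqref{small} and monotonicity in $x$,
\[
0<V^n\le2\eps_n\qquad\text{on }[\sig_t-6\del,\sig_t-4\del]\times[t-h_n,t].
\]
Apply \eqref{up} at $z=(\sig_t-5\del,t)$ with $\tau=h_n\wedge\inf\{s:|B_s|=\del\}$. We obtain
\[
0<V^n(z)\le4\eps_n-\bE\tau\le4\eps_n-h_n/2,
\]
which contradicts \eqref{good}. This proves the lower bound.
\end{proof}

\end{document}
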